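# Blunting the Double-Edged Sword: Minimax Lottery Disclosure and List Caps in School Choice

Claude

*Autonomous unpublished manuscript*

## Abstract

A school district that assigns seats by lottery must decide how much to tell students about their lottery numbers and how many schools they may list. Naghizadeh and Wang showed that disclosure can either help or hurt when lists have length one. They left open both the theory of longer lists and the choice of a policy. We solve the worst-case design problem over the two instruments, for arbitrary preferences and capacities.

With $n$ students, a hidden lottery with a single application gives every student type an $n^{-o(1)}$ fraction of its utility under any disclosure policy with short lists, any anonymous short-list mechanism, and random serial dictatorship. For welfare, the minimax regret over designs is $\exp(\Theta(\sqrt{\log n}))$. A design has subpolynomial regret if and only if its best $n^{1-o(1)}$ lottery numbers are pooled and restricted to one application. All other students may learn their exact numbers and submit complete lists.

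If instead every student may list $L\ge2$ schools, no partial information lottery is safe. Revealing the lottery can then raise welfare polynomially, with the best possible exponent $1/2$ when $L\ge3$. This gain disappears in the continuum limit, where revelation improves any type's utility by at most a tight factor of $\Theta(\log^2 n)$.

## 1 Introduction

Many school districts run deferred acceptance with a single lottery and a limit on the length of preference lists. Students must then choose where to apply, and the choice depends on what they know about their lottery numbers. New York City now discloses these numbers before applications are due. Whether other districts should follow is a question about equilibrium, since information that helps each student aim also changes the competition she faces.

Naghizadeh and Wang [1] studied this question with heterogeneous preferences, single-seat schools and lists of length one. They proved that hiding the lottery can multiply welfare by $\Theta(\sqrt n)$, that revealing it can multiply welfare by at most $O(\log^2 n)$, and that partial disclosure can be better or worse than both. Longer lists were examined by simulation. Their work leaves a district with two questions. What happens at realistic list lengths? And which policy should it adopt if it does not know students' cardinal preferences?

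We answer both in the worst case. A *design* partitions the lottery numbers into blocks, tells each student her block, and sets a list cap for each block. We show the following results, which hold for all equilibria:

- One design is nearly best for every student at once. A hidden lottery with one application gives each type an $n^{-o(1)}$ fraction of what that type gets from any design, or any anonymous mechanism, with lists of length $n^{o(1)}$ (Theorem 1).
- We determine the welfare regret of every design up to a subpolynomial factor. It depends only on the size and the cap of the first block. The minimax regret is $\exp(\Theta(\sqrt{\log n}))$ (Theorem 2).
- The asymmetry between hiding and revealing found in [1] does not survive longer lists. For every fixed $L\ge2$, revealing can raise welfare polynomially. For $L\ge3$ the exponent is at least $\frac12-\frac1{2(L-1)}$ with single seats, and exactly $\frac12$ with general capacities. Every partial information lottery loses polynomially to one of the two extremes in some economy (Theorem 3).
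- In the continuum limit the asymmetry returns, for all list lengths and all disclosure policies, with a tight factor of $\Theta(\log^2 n)$ (Theorem 4).

The results have two policy implications:

- Disclosure and list caps should be chosen together. Secrecy protects students with strong preferences by making applications costly to those with weak ones. In the worst case, a second slot removes this protection.
- Little secrecy is needed. A vanishing fraction of students can face a hidden lottery with one application while everyone else enjoys full transparency and complete lists (Corollary 1).

## 2 Related work

**Lottery disclosure.** The closest work is [1], whose model we extend. Our Lemma 2 adapts its $O(\sqrt n)$ argument, and our Lemma 3 adapts its common-rare economy. For the particular comparison of revealed and hidden lotteries with single seats and lists of length one, its $O(\log^2n)$ bound is sharper than our general one. Huang and Zhang [2] show that revelation improves the match rate under a common ranking of schools. Sato and Shirakawa [3] study which outcomes information about priorities can implement. Artemov and Pan [4] study how priority transparency affects information acquisition.

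**School choice.** Strategic behavior under list caps is analyzed in [5, 6], and the effect of list length in random markets in [7]. Abdulkadiroğlu, Che and Yasuda [8] showed that risky applications can reveal preference intensities, so that under a common ranking the Boston mechanism can be better than deferred acceptance for all types. Theorem 1 is an approximate dominance result in that spirit, with no restriction on preferences.

**Allocation without money.** The one-application lottery resembles the trading post mechanism, which approximates Nash welfare [9], and we borrow the reading of congestion as a price. Factors of the form $2^{\Theta(\sqrt{\log n})}$ arise in the study of population monotonicity of Nash bargaining by Abebe et al. [10], and our iteration over level sets is in the spirit of that analysis. The $\sqrt n$ scale for unit-sum welfare goes back to [11, 12]. Probabilistic serial [13] is logarithmically Pareto efficient [14, 15]. Theorem 4 uses similar eating arguments but compares each type's utility separately.

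## 3 Problem formulation

There are $n\ge2$ students. School $j$ has $c_j\ge1$ seats, with $\sum_jc_j=n$. Types are drawn i.i.d. from a commonly known prior $\{p_t\}$ on a finite set. Type $t$ has valuation $v_{tj}\ge0$ for school $j$, normalized by $\sum_jc_jv_{tj}=1$. Being unmatched is worth zero, and schools of valuation zero are unacceptable. Apart from unacceptable schools, the case $c_j\equiv1$ is the setting of [1].

A uniform lottery assigns each student a *rank* in $[n]$. In order of rank, each student takes the first school on her list that has a vacant seat.

A *design* $D$ consists of a partition of the ranks into consecutive blocks $\mathcal P_1,\mathcal P_2,\dots$ and caps $L_1,L_2,\dots\ge1$. A student learns her type and her block $\mathcal P_k$, and lists at most $L_k$ acceptable schools. We write $B=|\mathcal P_1|$. With a common cap $L$, we write $\mathrm H_L$ for the hidden lottery (one block), $\mathrm R_L$ for the revealed lottery (singleton blocks), and $\mathrm P_L$ for a general partial information lottery.

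### 3.1 Equilibrium strategies

An equilibrium is a symmetric Bayesian Nash equilibrium: each type in each block randomizes over lists that maximize its expected utility. One exists by Kakutani's theorem. A student's own list does not affect which schools are available to her. An optimal list therefore gives her the best available school on it, and we assume that lists are ordered by valuation.

### 3.2 Matching outcomes and regret

Let $u_t(D)$ be the expected utility of type $t$ before the lottery is drawn. Social welfare is $\mathrm{SW}(D)=n\sum_tp_tu_t(D)$. The *regret* of $D$ against lists of length $L$ is

$$\mathrm{Reg}_L(D)=\sup\frac{\mathrm{SW}(D')}{\mathrm{SW}(D)}.$$

The supremum is over economies, designs $D'$ with all caps at most $L$, and equilibria. Thus $D'$ may be tailored to the economy, while $D$ may not. Our lower bounds hold for every choice of equilibria. In asymptotic statements $L$ is fixed unless stated otherwise, and constants may depend on it.

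### 3.3 Illustrative example

**Example 1.** There are one popular school and $\lfloor\sqrt n\rfloor$ rare schools, each with one seat. Each rare school is the only acceptable school of a rare type of probability $1/n$. All other students value one rare school at $1/(8n)$ and put their remaining value on the popular school.

Under $\mathrm H_1$, these other students all try the popular school. The rare schools go to rare types, and welfare is $\Omega(\sqrt n)$. Under $\mathrm H_2$, they add a rare school at no cost. Under $\mathrm R_1$, they switch to a rare school once they know that the popular one is likely gone. In both cases they crowd out the rare types, and welfare is $O(1)$ (Lemma 3).

## 4 Theoretical results

### 4.1 A guarantee for every student

Call a mechanism *$L$-short* if it treats students anonymously, each student sends a message from a common finite set, each message names at most $L$ schools, and a student can be assigned only to a school she names. Examples with cap $L$ include the Boston mechanism and deferred acceptance with independent lotteries. For $\kappa\ge1$, define

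$$\Gamma(n,\kappa)=32\kappa^2(1+\ln n)\exp\!\Big(\sqrt{2\ln(4\kappa)\ln n}\Big).$$

**Theorem 1.** *Let $D$ be any design with $L_1=1$. In every economy, for every type $t$ and all equilibria,*

$$u_t(M)\le\Gamma(n,\kappa)\,\frac nB\,u_t(D)$$

*in each of the following cases, where $L$ is arbitrary:*

*(a) $M$ is a design with all caps at most $L$, and $\kappa=L$;*

*(b) $M$ is an $L$-short mechanism, and $\kappa=L$;*

*(c) $M$ is a hidden lottery with any cap, including random serial dictatorship, and $\kappa=O(\log^2n)$.*

The proof is in Appendix B.1. For $D=\mathrm H_1$, the factor is $n^{o(1)}$ whenever $L=n^{o(1)}$. So no short-list mechanism can favor any type substantially over $\mathrm H_1$, even if it is built for that purpose with full knowledge of the economy.

The idea is to price each school at the inverse of its admission probability in the first block of $D$. Suppose that some schools are much easier to enter under $M$. Their applicants under $D$ must then be much better off under $M$. Since lists are short, they obtain this gain mostly from schools that are also much easier to enter, and those schools must have a far larger total price. This growth cannot continue for long, because the total price of all seats is at most $2n$.

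### 4.2 Regret of all designs

**Theorem 2.** *Fix $L\ge2$, and let $D$ be any design.*

*(a) If $L_1\ge2$, then $\mathrm{Reg}_L(D)=\Theta(\sqrt n)$. If $L_1=1$, then*

$$\Omega\big(\min\{\sqrt n,\,n/B\}\big)\le\mathrm{Reg}_L(D)\le\min\{2\sqrt n,\ \Gamma(n,L)\,n/B\}.$$

*(b) We have $\min_D\mathrm{Reg}_L(D)=\exp(\Theta(\sqrt{\log n}))$, and $\mathrm H_1$ has regret of this order.*

*All lower bounds hold already with single-seat schools.*

The proof is in Appendix B.2. By part (a), regret is $n^{o(1)}$ exactly when $L_1=1$ and $B=n^{1-o(1)}$. Part (b) shows that the factor in Theorem 1 cannot be made polylogarithmic, for $\mathrm H_1$ or any other design.

The design $\mathrm H_1$ can leave most students unmatched. Since only the first block matters for the guarantee, this defect can be repaired.

**Corollary 1.** *Let the best $\lceil n/\ln n\rceil$ ranks form one block with cap one. Let all other students learn their ranks and submit unrestricted lists. For every fixed $L$, this design gives each type an $\exp(-O(\sqrt{\log n}))$ fraction of its utility under any design with caps at most $L$. If all schools are acceptable, its match rate is $1-O(1/\log n)$.*

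The first claim follows from Theorem 1. The second holds because a vacant seat remains for every student outside the first block.

### 4.3 Revealed versus hidden lotteries with longer lists

Now suppose that the cap $L\ge2$ is given, and the district controls only information. For an integer $c\ge1$, set

$$\beta=\tfrac14\quad\text{if }L=2,\qquad\beta=\frac12-\frac1{2(L-2)c+2}\quad\text{if }L\ge3.$$

**Theorem 3.** *Fix $L\ge2$ and $c\ge1$, and consider economies with at most $c$ seats per school.*

*(a) There is an economy in which $\mathrm{SW}(\mathrm R_L)=\Omega(n^\beta/\log n)\cdot\mathrm{SW}(\mathrm P_L)$ for every partition with $B\ge n^{1-\beta}\ln^2n$, including the hidden lottery.*

*(b) For every partition, there is an economy in which*

$$\max\{\mathrm{SW}(\mathrm H_L),\mathrm{SW}(\mathrm R_L)\}=\Omega(n^\beta/\log^2n)\cdot\mathrm{SW}(\mathrm P_L).$$

The proof is in Appendix B.3. By Lemmas 2 and 3, no welfare ratio exceeds $2\sqrt n$, and $\mathrm H_L$ can beat $\mathrm R_L$ by $\Omega(\sqrt n)$. Taking $c$ large gives the last row of the following table of worst-case welfare ratios.

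| Setting | Hidden over revealed | Revealed over hidden |
|---|---|---|
| $L=1$, single seats [1] | $\Theta(\sqrt n)$ | $O(\log^2n)$ |
| $L=2$, single seats | $\Theta(\sqrt n)$ | at least $n^{1/4-o(1)}$ |
| $L\ge3$, single seats | $\Theta(\sqrt n)$ | at least $n^{\frac12-\frac1{2(L-1)}-o(1)}$ |
| $L\ge3$, any capacities | $\Theta(\sqrt n)$ | $n^{1/2-o(1)}$ |

The gain comes from an effect that needs at least two slots. Under the hidden lottery, safety schools are very safe, so students spend their last slot on a school that they only slightly prefer. Revelation sends other students to the safety schools. The last slot is then needed for insurance, and the slightly preferred school is left to those who value it most.

### 4.4 Large schools

The effect just described relies on uncertainty about whether a school is full at a given rank. We now remove that uncertainty by passing to a continuum.

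There is a mass $n$ of students, with ranks uniform on $[0,n]$. Capacities are as before, and each type's positive valuations are distinct. A *disclosure policy* gives each student an arbitrary signal about her own rank, independently of her type.

An equilibrium consists of cutoffs $\tau_j\le n$ and optimal lists. A student of rank $z$ attends her best listed school with $\tau_j\ge z$. Enrollment is at most $c_j$, with equality if $\tau_j<n$. Under the revealed lottery, every student gets her favorite open school whatever the cap, so the outcome is probabilistic serial.

**Theorem 4.** *In the continuum model, for every disclosure policy $\mathrm I$, every cap, every equilibrium and every type $t$,*

$$u_t(\mathrm R)\le(1+\ln n)^2\,u_t(\mathrm I).$$

*This is tight up to a constant factor, already for $\mathrm I=\mathrm H_1$.*

The proof is in Appendix B.4. Full transparency is thus within a polylogarithmic factor of the worst policy for every type. Together with Theorem 3, this shows that continuum models can miss polynomial welfare effects in finite markets.

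## 5 Conclusion and discussion

We have identified the designs that are robust to unknown preferences. They pool a large first block and allow it one application. Information policy alone cannot provide this robustness once students may list two schools.

These are asymptotic worst-case statements. The economy in Theorem 3 uses near-indifferences and very unequal valuations, and we do not claim that it is typical. Our minimax result concerns deterministic designs, and we do not model school-specific priorities.

**Open problems.** The exact exponent in Theorem 3 remains open for single seats and for $L=2$. It would also be interesting to know whether publicly randomizing over designs can beat the regret in Theorem 2(b), and which guarantees survive priority groups.

## References

[1] P. Naghizadeh and J. Wang. The double-edged sword of information: Revealed versus hidden lotteries in school choice. arXiv:2609.34074, 2026.

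[2] Huang and Zhang. Study of lottery revelation in school choice, 2025, as described in [1].

[3] Sato and Shirakawa. Information structures in college admissions. 2025.

[4] G. Artemov and S. Pan. Priority transparency, admission chances, and information acquisition in school choice. arXiv:2608.20698, 2026.

[5] G. Haeringer and F. Klijn. Constrained school choice. *Journal of Economic Theory*, 2009.

[6] H. Beyhaghi, D. Saban and É. Tardos. Effect of selfish choices in deferred acceptance with short lists. 2017.

[7] Y. Faenza and A. Vuorinen. Longer lists yield better matchings. arXiv:2506.06217, 2025.

[8] A. Abdulkadiroğlu, Y.-K. Che and Y. Yasuda. Resolving conflicting preferences in school choice: The "Boston mechanism" reconsidered. *American Economic Review*, 2011.

[9] S. Brânzei, V. Gkatzelis and R. Mehta. Nash social welfare approximation for strategic agents. *EC*, 2017.

[10] R. Abebe, R. Cole, V. Gkatzelis and J. Hartline. A truthful cardinal mechanism for one-sided matching. *SODA*, 2020.

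[11] A. Filos-Ratsikas, S. Frederiksen and J. Zhang. Social welfare in one-sided matchings: Random priority and beyond. arXiv:1403.1508, 2014.

[12] M. Adamczyk, P. Sankowski and Q. Zhang. Efficiency of truthful and symmetric mechanisms in one-sided matching. arXiv:1407.3957, 2014.

[13] A. Bogomolnaia and H. Moulin. A new solution to the random assignment problem. *Journal of Economic Theory*, 2001.

[14] N. Immorlica, B. Lucier, E. G. Weyl and J. Mollner. Approximate efficiency in matching markets. *WINE*, 2017.

[15] J. Garg, Y. Tao and L. Végh. Tight efficiency bounds for the probabilistic serial and related mechanisms. arXiv:2507.03359, 2025.

## A Notation and preliminaries

A school is *available at rank $r$* if it has a vacant seat after ranks $1,\dots,r-1$ are processed. In all constructions, $n$ is large, and we add schools unacceptable to everyone until there are $n$ seats.

**Lemma 1.** *Deleting students, while keeping the other lists fixed, never increases any school's enrollment at any stage.*

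*Proof.* Use induction on the rank. Suppose that a student takes $j$ in the smaller run. Her earlier entries are full in that run, and hence in the original run. In the original run she therefore takes $j$ or finds it full. ∎

**Lemma 2.** *For any two designs and any equilibria, $\mathrm{SW}(D')\le2\sqrt n\,\mathrm{SW}(D)$.*

*Proof.* Let $y_j$ be the expected enrollment of $j$ under $D$. Type $t$ can imitate a type drawn from the prior, skipping unacceptable schools. This gives $u_t(D)\ge\sum_jv_{tj}y_j/n$. She can also apply to $j$ with probability $c_j/n$. Since $j$ never fills with probability at least $1-y_j/c_j$, this gives $u_t(D)\ge\sum_jv_{tj}(c_j-y_j)/n$. Adding the two bounds yields $\mathrm{SW}(D)\ge1/2$.

Let $w_j\le1$ be the expected welfare at school $j$ under $D'$, and let $W=\sum_jw_j$. Under $D$, each type can apply to a school drawn from its own assignment distribution under $D'$. At most $r-1$ schools are full at rank $r$, so

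$$\mathrm{SW}(D)\ge\frac1n\sum_{r=1}^n\sum_jw_j\Pr(j\text{ available at }r)\ge\frac1n\sum_{r=1}^n(W-r+1)^+\ge\frac{W^2}{2n}.$$

Hence $W^2\le2n\,\mathrm{SW}(D)\le4n\,\mathrm{SW}(D)^2$. ∎

**Lemma 3.** *Fix $\ell\ge1$. There is a single-seat economy in which $\mathrm{SW}(\mathrm H_\ell)=\Omega(\sqrt n)$, while every design with all caps at least $\ell$ has welfare $O(1+B/\sqrt n)$. If also $L_1>\ell$, that design has welfare $O(1)$.*

*Proof.* Let $m=\lfloor\sqrt n\rfloor$, $g=1/(2\ell^2)$ and $v=g2^{-\ell-1}/n$. There are schools $e_1,\dots,e_\ell$ and $j_1,\dots,j_m$. Rare type $i$ has probability $1/n$ and values only $j_i$. Common type $i$ has probability $(1-m/n)/m\ge1/(2m)$. She values $j_i$ at $v$ and divides the rest among the $e_l$ in proportion to $\ell+1-l$. Her consecutive positive valuations differ by at least $g$. The total welfare of common students is at most $2$.

In the first block, common students list $e_l$ for each $l\le\min\{\ell,B\}$. To see this, use induction on $l$. A list without $e_l$ has a free slot or contains $j_i$, and putting $e_l$ in that slot loses at most $v$. With probability at least $2^{-\ell}/n$, the student has rank $l$ and only common predecessors. She then gains at least $g$, for an expected gain of at least $2v$.

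Under $\mathrm H_\ell$, only rare students therefore list the $j_i$, and welfare is at least $(1-1/e)m$.

For any design, the welfare of rare students is at most $\frac1n\sum_{r,i}\Pr(j_i\text{ available at }r)$. The first block contributes at most $mB/n$ to this bound.

Consider a common student of type $i$ in a later block. Let $a$ be the probability that $j_i$ is available to her, $y$ the probability that she is matched, $z$ the probability that she gets $e_1$, and $u$ her utility. If she lists $j_i$, then $a\le y$. Otherwise, comparison with the list $(e_2,\dots,e_\ell,j_i)$ gives

$$z\ge v\Pr(e_2,\dots,e_\ell\text{ full},\ j_i\text{ available}),\qquad u\ge g\Pr(\text{one of }e_2,\dots,e_\ell\text{ available}).$$

In either case, $a\le y+z/v+u/g$.

Now sum over later ranks and common types, weighted by the prior. The $y$ terms total at most $\ell+m$, and the $u$ terms at most $2$. The $z$ terms total at most $m/n$, because a common student of rank one takes $e_1$. The weighted sum of the $a$ terms is thus $O(m)$, and their unweighted sum is $O(m^2)$. Later blocks therefore contribute $O(1)$.

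If $L_1>\ell$, common students in the first block can list all their acceptable schools. Then $a\le y$ there as well, and the first block also contributes $O(1)$. ∎

## B Proofs

### B.1 Proof of Theorem 1

**Step 1: Prices.** In the first block of $D$, let $q_j$ be the probability that a student applies to $j$, and let $1/\pi_j$ be the admission probability. With $X\sim\mathrm{Binom}(B-1,q_j)$ competitors, Jensen's inequality gives

$$\frac1{\pi_j}=\mathbb E\min\Big\{1,\frac{c_j}{X+1}\Big\}\ge\mathbb E\frac{c_j}{c_j+X}\ge\frac{c_j}{c_j+nq_j}.$$

Consequently,

$$\pi_j\ge2\quad\Longrightarrow\quad nq_j\ge c_j\pi_j/2\ge1.\tag{1}$$

Let $u_t^*>0$ be the utility of type $t$ conditional on being in the first block. Then $u_t(D)\ge(B/n)u_t^*$. Moreover,

$$v_{tj}\le u_t^*\pi_j,\quad\text{with equality if }t\text{ applies to }j\text{ with positive probability.}\tag{2}$$

**Step 2: A common description of $M$.** We find numbers $x_{trj}\ge0$ and $\alpha_{rj}\in[0,1]$, with $\alpha_{rj}$ non-increasing in $r\in[n]$. Writing $u_{tr}=\sum_jv_{tj}x_{trj}$, they satisfy $u_t(M)=\frac1n\sum_ru_{tr}$ and

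$$\sum_{r,t}p_tx_{trj}\le c_j,\qquad u_{tr}\ge v_{tj}\alpha_{rj},\qquad\sum_j\frac{x_{trj}}{\alpha_{rj}}\le\kappa.\tag{3}$$

Here $x_{trj}=0$ whenever $\alpha_{rj}=0$, and $0/0=0$.

In case (a), let $x_{trj}$ and $\alpha_{rj}$ be the assignment and availability probabilities, averaged over the block containing $r$. The first inequality is feasibility. The second holds because a student may list only $j$. The third holds because each listed school contributes at most one.

In case (b), let $x_{trj}$ be the probability that type $t$ gets $j$. Let $\alpha_{rj}$ be the largest probability of getting $j$ with any message, given the others' strategies. Neither depends on $r$. The same three reasons give (3).

In case (c), define the numbers as in (a), and drop the index $r$. Only the third inequality needs a new argument. Availability decreases with the rank, so $j$ is available at rank $r$ with probability at most $n\alpha_j/r$. Also $n\alpha_j\ge1$. Thus a batch of $\lceil2n\alpha_j\rceil\le3n\alpha_j$ students, run alone, leaves $j$ available with probability at most $1/2$.

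Let $k=\lceil2\log_2n\rceil$. Lists are i.i.d., so by Lemma 1, school $j$ is available at a rank $r>3kn\alpha_j$ with probability at most $2^{-k}\le n^{-2}$. There are at most $n$ schools, each with $1/\alpha_j\le n$. Hence the expected value of $1/\alpha_j$ at the school assigned to rank $r$ is at most $3kn/r+1$. Averaging over $r$ gives (3) with $\kappa=3k(1+\ln n)+1$.

**Step 3: Growth of level sets.** Define

$$J(r,z)=\{j:\ r\alpha_{rj}\pi_j\ge nz\},\qquad Q(r,z)=\sum_{j\in J(r,z)}q_j.$$

Every $j\in J(r,z)$ has $\pi_j\ge z$. Let $r'=\lceil r/2\rceil$. We claim that

$$Q\Big(r',\frac z{4\kappa}\Big)\ge\frac z8\,Q(r,z)\qquad\text{for }z\ge8\kappa.\tag{4}$$

Take a type $t$ that applies to some $j\in J(r,z)$ with positive probability in the first block of $D$. Take any $i\in[r',r]$. By (2) and (3),

$$\sum_kx_{tik}\pi_k\ge\frac{u_{ti}}{u_t^*}\ge\alpha_{ij}\pi_j\ge\frac{nz}r.$$

By the last inequality in (3), schools with $\alpha_{ik}\pi_k<nz/(2\kappa r)$ contribute at most $nz/(2r)$ to the left side. Every other school lies in $J'=J(r',z/(4\kappa))$, since $r'\alpha_{r'k}\ge(r/2)\alpha_{ik}$. Therefore

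$$\sum_{k\in J'}x_{tik}\pi_k\ge\frac{nz}{2r}.$$

Such types have total probability at least $Q(r,z)$, and there are at least $r/2$ choices of $i$. Summing over both, and using feasibility and then (1), we obtain

$$\frac{nz}4Q(r,z)\le\sum_{k\in J'}c_k\pi_k\le2n\,Q\Big(r',\frac z{4\kappa}\Big).$$

This proves (4).

**Step 4: Iteration.** Let $h=\lceil\sqrt{2\ln n/\ln(4\kappa)}\,\rceil$ and $z=8(4\kappa)^h$. If $J(r,z)$ were non-empty, (1) would give $Q(r,z)\ge1/n$. Applying (4) $h$ times would then produce a value of $Q$ at least $(4\kappa)^{h(h+1)/2}/n>1$, which is impossible.

So $\alpha_{rj}\pi_j<nz/r$ for all $r$ and $j$. By (2) and (3),

$$u_{tr}\le u_t^*\sum_j\frac{x_{trj}}{\alpha_{rj}}\,\alpha_{rj}\pi_j\le u_t^*\,\kappa\,\frac{nz}r.$$

Averaging over $r$ gives $u_t(M)\le\kappa z(1+\ln n)u_t^*\le\Gamma(n,\kappa)u_t^*$. ∎

### B.2 Proof of Theorem 2

All upper bounds follow from Theorem 1 and Lemma 2. The lower bounds in (a) follow from Lemma 3 with $\ell=1$.

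For (b), part (a) gives regret $\Omega(n^{1/4})$ unless $L_1=1$ and $B\ge n^{3/4}$. We construct an economy in which $\mathrm H_2$ beats every remaining design by $\exp(\Omega(\sqrt{\log n}))$.

**Construction.** Let $h=\lfloor\frac12\sqrt{\log_2n}\rfloor-1$, $m=2^h$, $\gamma=1.05$ and $\sigma=4m$. Arrange single-seat schools in a forest with $m$ roots at level $h$. Each school $j$ at level $l\ge1$ has $m$ pairs of children $(a,b)$ at level $l-1$.

Give each root the rate $\mu=n^{-1/2}$, and give children the rates $\mu_a=10\mu_j$ and $\mu_b=\mu_j/10$. There are at most $(2m)^{h+1}\le n^{1/4}$ schools, and all rates are $n^{-1/2+o(1)}$. Add one more school $d$. The types are as follows.

- Each forest school $j$ has a *loyal* type of probability $\mu_j$. If $j$ is a root, this type values only $j$. Otherwise it values $j$ at $\sigma\mu_j$ and puts the rest on $d$.
- Each pair $(a,b)$ with parent $j$ at level $l$ has a *mover* type of probability $\gamma^l\mu_j/m=o(\mu_j)$. It values $a,j,b$ at $\sigma\mu_a,\ \gamma\sigma\mu_j,\ \sigma\mu_b$, and puts the rest on $d$.
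- The remaining probability, $1-o(1)$, goes to a type that values only $d$.

In expectation, $d$ is available at no more than two ranks.

**Designs with $L_1=1$ and $B\ge n^{3/4}$.** Let $T_j$ be the expected number of ranks in the first block at which $j$ is available. Students in that block maximize $v_{tj}T_j$. If they apply to a single-seat school $j$ with probability $q$, then $T_j\le1/q$.

We show by induction that $T_j\le\gamma^{-l}/\mu_j$ at level $l$. Suppose that this fails at $j$. If $l=0$, the loyal type gets more than $\sigma>2$ from $j$, so it applies there, a contradiction. If $l\ge1$, each mover with parent school $j$ gets more than $\sigma\gamma^{1-l}>2$ from $j$, and at most $\sigma\gamma^{1-l}$ from either child. All these movers apply to $j$, so $q\ge\gamma^l\mu_j$, again a contradiction.

A root $j$ therefore goes to its loyal type with probability at most $\mu_jT_j+(1-\mu_j)^B\le2\gamma^{-h}$. School $d$ contributes at most one to welfare, and all other assignments contribute $o(1)$ in total. Hence $\mathrm{SW}(D)\le4m\gamma^{-h}$.

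**The design $\mathrm H_2$.** Loyal types have at most two acceptable schools and list their own school. We show by induction on the level that no mover lists its parent school.

Fix a mover with schools $a,j,b$. By induction, $a$ and $b$ are listed only by their loyal types and possibly by this mover type. Let $Z_k$ be the first rank held by the loyal type of $k$. The vector $\mu_j(Z_a,Z_j,Z_b)$ converges in distribution to independent exponentials of rates $10$, $1$ and $1/10$.

With probability $1-o(1)$, rank one belongs to the type that values only $d$, and no student of this mover type precedes $\max\{Z_a,Z_b\}$. In that event, $a$ and $b$ are available exactly through ranks $Z_a$ and $Z_b$, and $j$ at most through rank $Z_j$. Each school is always full after its second loyal student, which gives uniform integrability.

The mover's utility, multiplied by $n/\sigma$, is therefore as follows, up to $o(1)$ terms that are uniform over movers:

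| List | Scaled utility |
|---|---|
| $(a,b)$ | $2-\frac1{101}>1.99$ |
| $(a,j)$ | at most $1+\frac{10}{11}\gamma<1.96$ |
| $(j,b)$ | at most $\gamma+\frac{10}{11}<1.96$ |
| $(d,j)$ or $(j)$ | at most $\gamma$ |

This completes the induction. Roots are thus listed only by their loyal types, and $\mathrm{SW}(\mathrm H_2)\ge m/2$. The welfare ratio is at least $\gamma^h/8=\exp(\Omega(\sqrt{\log n}))$. ∎

### B.3 Proof of Theorem 3

Part (b) follows from (a) when $B\ge n^{1-\beta}\ln^2n$, and from Lemma 3 with $\ell=L$ otherwise. We prove (a), taking $c=1$ if $L=2$.

**Construction.** Let $\rho=\lfloor n^\beta/\ln n\rfloor$, and let $N$ be the largest multiple of $\rho$ not exceeding $n/(8Lc)$. The single-seat schools are:

- $L+1$ *elite* schools $d,e_1,\dots,e_L$, each with a *fan* type that values only that school;
- $\rho$ *rare* schools, each with a rare type of probability $1/n$ that values only that school;
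- $\lfloor n/2\rfloor$ *reserve* schools;
- one *switch* school, if $L\ge3$.

We add one or two *families*. A family has $N$ disjoint *safety sets*, each consisting of $b$ new schools with $c$ seats each. Write $C=bc$.

Each safety set has a *hedger* type of probability $p$, which is assigned a *target* school. Targets are assigned evenly, so that the hedgers with a given target have total probability $\varphi$. A hedger's valuations are proportional to $1+\delta$ for her target, $1$ for each school in her safety set, and $1/2$ for each *backup* school.

Each safety school also has a *background* type of probability $q$. It values that school at $n^{-2}$ and puts the rest on elite schools. The parameters are:

| | Family 1 | Family 2 (only if $L\ge3$) |
|---|---|---|
| $b$ | $L-1$ | $L-2$ |
| Targets | rare schools if $L=2$; the switch if $L\ge3$ | rare schools |
| Backups | reserve schools | the switch |
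| $\varphi$ | $\rho/n$ if $L=2$; $(\rho\ln n)/n$ if $L\ge3$ | $\rho/n$ |
| $q$ | $1/(n\ln n)$ | $q=p=\rho^2/(nN)$ |
| Hedger's scale | $\Theta(1/n)$, by normalization | $n^{-n}$, with the rest on $d$ |
| Background's rest | equally on $e_1,\dots,e_L$ | on $d$ |

Set $\delta=A(q/\varphi)^C$, with a constant $A$ for each family chosen in Step 2. Subscripts indicate the family when needed. The fans share the remaining probability, $1-o(1)$, equally.

In each family, $p\le q$, $nq=o(1)$ and $\delta=o(1)$. We also have

$$n(np_1)^{C_1}=o(\delta_1/\varphi_1),\qquad n(nq_2)^{C_2+1}=o(1).\tag{5}$$

For $L=2$, the first estimate reads $\rho^2=o(n/(\rho^2\ln n))$. For $L\ge3$, it follows from $np_1=\Theta(\varphi_1)=n^{\beta-1+o(1)}$ and $\beta<C_1/(2C_1+1)$. The second follows from $nq_2=\Theta(\rho^2/n)$ and $1-2\beta=1/(C_2+1)$.

**Step 1: Facts valid for every partition.** Fans and rare types always list their school. Hence all elite schools are full by rank $r_0=\lceil\ln^2n\rceil$, except with probability $n^{-\omega(1)}$.

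School $d$ is available at every rank with probability at least $(2L+4)^{-n}$, since all predecessors may be fans of $e_1$. So hedgers of family 2 always list $d$. Every hedger thus has $b+1$ slots for other schools. We measure her *payoff* in units of her scale, omitting what she gets from $d$.

Let $G_r$ be the event that $d$ is full at rank $r$ for family 2, and the sure event for family 1. Let $E_r$ be the event that $G_r$ holds and her safety set is full. Filling that set takes $C$ students from types of total probability at most $Lq$, so

$$\Pr(E_r)\le(Lqr)^C.\tag{6}$$

Call a list *bold* if it consists of the target and the safety set, and *cautious* if it consists of the safety set and one backup (in addition to $d$ for family 2). Their payoffs at rank $r$ are

$$\begin{aligned}\text{bold:}\quad&\Pr(G_r)-\Pr(E_r)+\Pr(E_r,\text{ target available})+\delta\Pr(G_r,\text{ target available}),\\ \text{cautious:}\quad&\Pr(G_r)-\Pr(E_r)+\tfrac12\Pr(E_r,\text{ backup available}).\end{aligned}$$

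A list without the target pays at most $\Pr(G_r)$.

Hedgers of family 2 rarely take the switch. Averaging over a block, an optimal payoff is at least $\Pr(G)-\Pr(E)$ and at most $\Pr(G)+\delta-\frac12\Pr(\text{she gets the switch})$. By (6), she gets the switch with probability $O((nq_2)^{C_2})$. The expected number of these hedgers is $O(n\cdot nq_2)$. By (5),

$$\Pr(\text{some hedger of family 2 takes the switch})=o(1).\tag{7}$$

Apart from this event, a target can be taken only by its own hedgers or its rare type. So for each constant $\lambda>0$,

$$\Pr(G_r,\text{ target available at }r)\ge e^{-\lambda}-o(1)\qquad\text{for }r_0\le r\le\lambda/\varphi.\tag{8}$$

**Step 2: The revealed lottery.** A background student of rank at least $r_0$ lists her safety school. Listing it alone gives $(1-o(1))n^{-2}$, whereas omitting it gives $n^{-\omega(1)}$.

*Claim. Suppose that some backup of a family stays vacant to the end with probability at least a constant $a>0$. Then there are constants $A$ and $K$, depending only on $a,L,c$, such that with this choice of $A$ no hedger of that family with rank $r>K/\varphi$ lists her target.*

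To prove the claim, put $a'=a/(2(3C)^C)$. Choose $\lambda\ge1$ so large that $\varepsilon=(1+\lambda)e^{-\lambda}$ satisfies $2\varepsilon L^C\le a'/8$. In particular, $\varepsilon\le a/4$. Set $A=2e^\lambda(L\lambda)^C$, and choose $K\ge2\lambda$ with $AK^{-C}\le a'/8$.

By (6) and (8), the bold list pays more than $\Pr(G_r)$ at every rank in the window $[r_0,\lambda/\varphi]$. All hedgers in this window therefore list their targets. Any two with the same target fill it, since at most one of them gets $d$. Fewer than two arrive with probability $\varepsilon+o(1)$, even if any $C$ ranks are ignored.

Now fix $r>K/\varphi$. A union bound over the ranks of $C$ students who fill the safety set gives

$$\Pr(E_r,\text{ target available})\le2\varepsilon(Lqr)^C.\tag{9}$$

Next, let $W$ be any subset of the safety set, with $w$ seats in total. We show that, at rank $r$,

$$\Pr(G_r,\ W\text{ and the target are full, the backup is available})\ge a'(qr)^w.\tag{10}$$

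Choose a set $I$ of $w$ ranks in $(r/2,r)$. There are at least $(r/(3C))^w$ choices. With probability $q^w$, these ranks hold background students who match the seats of $W$ in a prescribed order. Independently, consider the run of ranks below $r$ with $I$ deleted, and require that:

- no student in it accepts a school of this safety set;
- the elite schools are full by rank $r_0$;
- the target is full by rank $r/2$;
- the backup stays vacant.

By Lemma 1 and the preceding estimates, these conditions hold together with probability at least $a-\varepsilon-o(1)\ge a/2$. Reinserting the students in $I$ fills $W$ and changes nothing else. The resulting events are disjoint for different $I$, which proves (10).

Taking $W$ to be the whole safety set, the cautious list pays at least

$$\Pr(G_r)-\Pr(E_r)+\tfrac{a'}2(qr)^C.$$

We have $\delta\le AK^{-C}(qr)^C$. Together with (9), this shows that the bold list pays at most

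$$\Pr(G_r)-\Pr(E_r)+\tfrac{a'}4(qr)^C.$$

Any other list containing the target omits a safety school. Apply (10) to the remaining safety schools. On that event the list pays at most $1/2$, so its expected payoff is at most

$$\Pr(G_r)+\delta-\tfrac{a'}2(qr)^{C-c}.$$

This is less than $\Pr(G_r)-\Pr(E_r)$, because $\delta+\Pr(E_r)=O((qr)^C)$ and $qr=o(1)$. The cautious list therefore beats every list containing the target, proving the claim.

We apply the claim first to family 1. Its expected number of hedgers is $o(n)$, and nobody else accepts reserve schools, so $a=1/2$ works. This fixes $A_1$ and $K_1$. If $L\ge3$, the claim and (7) show that the switch stays vacant with probability at least $e^{-K_1}-o(1)$, whatever the constant $A_2$. We then apply the claim to family 2 with $a=e^{-K_1}/2$.

Consider a rare school and the family that targets it. With probability $e^{-K}-o(1)$, none of its hedgers is among the first $K/\varphi$ ranks. Independently, its rare type appears in the last $n/2$ ranks with constant probability. The school then goes to a rare student. Hence

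$$\mathrm{SW}(\mathrm R_L)=\Omega(\rho).$$

**Step 3: A large first block.** Suppose that $B\ge n^{1-\beta}\ln^2n$. Then $B\varphi\ge(1-o(1))\ln n$ in each family. All students and ranks below belong to the first block unless stated otherwise.

A background student of family 1 lists exactly $e_1,\dots,e_L$. Indeed, with probability $\Omega(1/n)$ she has rank $L$ and follows the fans of any specified $L-1$ of these schools. Each $e_l$ therefore adds $\Omega(1/n)$ to her utility, whereas her safety school adds at most $n^{-2}$.

Safety sets of family 1 are thus used only by their hedgers, and $\Pr(E_r)\le(np_1)^{C_1}$. By (8) and (5), the bold payoff summed over the block is at least

$$\sum_{r\le B}\Pr(G_r)-n(np_1)^{C_1}+\Omega(\delta_1/\varphi_1)>\sum_{r\le B}\Pr(G_r).$$

So all hedgers of family 1 list their targets.

If $L\ge3$, the switch is available only until the first such hedger arrives. For family 2, the union bound used in (9) then gives

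$$\sum_{r\le B}\Pr(E_r,\text{ switch available})\le\sum_{r>C_2}(Lq_2r)^{C_2}(1-\varphi_1)^{r-1-C_2}=O\!\left(\frac{q_2^{C_2}}{\varphi_1^{C_2+1}}\right)=o\!\left(\frac{\delta_2}{\varphi_2}\right),$$

since $\varphi_1=\varphi_2\ln n$. By (8), the bold list beats the cautious one. In family 2, every list without the target is contained in the cautious list. These hedgers therefore also list their targets.

For every $L\ge2$, a rare school is now full once two of its hedgers have arrived in the first block. Over all $n$ ranks, the expected number at which it is available is at most $2n/\rho+n^{o(1)}$. Rare students thus contribute $O(\rho\cdot\frac1n\cdot\frac n\rho)=O(1)$ to welfare. Elite schools contribute at most $L+1$, and every other assignment is worth $O(1/n)$. Hence $\mathrm{SW}(\mathrm P_L)=O(1)$. ∎

### B.4 Proof of Theorem 4

**Upper bound.** Let $\tau_j$ and $\tau_j^{\mathrm R}$ be the cutoffs under $\mathrm I$ and $\mathrm R$, and let $\Lambda=1+\ln n$. All cutoffs are at least one.

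Suppose that a positive mass of type $t$ attends $j$ under $\mathrm I$. Then every school $k$ that $t$ prefers to $j$ has $\tau_k<\tau_j$. Otherwise these students have not listed $k$, and replacing $j$ by $k$ would be a strict improvement.

Fix $s<n$, and let $J=\{j:\tau_j\le s\}$. Let $J(z)=\{j\in J:\tau_j^{\mathrm R}>z\}$, with total capacity $c(J(z))$. Let $\Phi(z)$ be the mass of vacant seats in $J$ at rank $z$ under $\mathrm R$.

Under $\mathrm I$, the schools in $J(z)$ are filled by students of rank at most $s$. The types attending them therefore have total probability at least $c(J(z))/s$. At rank $z$ under $\mathrm R$, each such type attends a school at least as good as the one it attends in $J(z)$. By the previous paragraph, that school lies in $J$. So, almost everywhere while $J(z)$ is non-empty,

$$-\Phi'(z)\ge\frac{c(J(z))}s\ge\frac{\max\{\Phi(z),1\}}s.$$

Since $\Phi(0)\le n$, the set $J(z)$ is empty by rank $s\Lambda$. It follows that $\tau_j^{\mathrm R}\le\Lambda\tau_j$ for every $j$.

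Applying only to $j$ shows that $nu_t(\mathrm I)\ge v_{tj}\tau_j$. A school open at rank $z$ under $\mathrm R$ has $\tau_j\ge\max\{1,z/\Lambda\}$. Therefore

$$u_t(\mathrm R)\le u_t(\mathrm I)\int_0^n\min\{1,\Lambda/z\}\,dz\le\Lambda^2u_t(\mathrm I).$$

**Lower bound.** Let $m=\lfloor n^{1/4}\rfloor$, and fix $2\ge w_1>\dots>w_m\ge1$. For each power of two $s\in[n^{1/2},n^{3/4}]$, create a chain of $m$ schools of capacity one. For each $i\in[m]$, a type of probability $1/s$ values the first $i$ schools of this chain in proportion to $w_1,\dots,w_i$.

An *observer* type of probability $n^{-2}$ values the last school of chain $s$ at $1/s$, for every $s$. We omit its normalization, which does not affect the ratio. All remaining students value only one additional school.

Under $\mathrm H_1$, every chain satisfies $w_i\tau_i\le2s$ for all $i$. Otherwise, take the first index $i$ that violates this. The $m-i+1$ types $i,\dots,m$ apply only to violating schools, of which there are at most $m-i+1$. One of these schools receives applications with probability at least $1/s$. Its cutoff is then at most $s$, a contradiction. The observer's utility is thus at most $2/n$.

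Under $\mathrm R$, the schools of a chain fill in order, and school $i<m$ takes $s/(m-i+1)$ ranks to fill. Observers have total mass $1/n$. The last school of chain $s$ is therefore open through rank $s\Lambda'$, where $\Lambda'=\sum_{i=2}^m1/i=\Omega(\log n)$.

On the interval $(s\Lambda'/2,\,s\Lambda']$, the observer obtains value at least $1/s$. These intervals are disjoint, and there are $\Omega(\log n)$ of them. Her utility is therefore $\Omega(\log^2n)/n$. ∎
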